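\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\rb}{\overline r}
\newcommand{\dv}{\,d\tilde v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Diffusion of Random Time-Dependent Quantum Walks\\ by Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

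\begin{abstract}
We consider a quantum walk on $\Z^d$ whose coin matrix is drawn independently at each time step. Joye proved that the averaged position distribution has a deterministic drift and that its centered characteristic function converges in the diffusive scaling, locally uniformly in complex arguments, to that of a mixture of Gaussians. We give a short proof which uses no perturbation theory of eigenvalues and no spectral gap. Two linear equations produce a positive matrix which one step of the exponentially weighted dynamics almost multiplies by a scalar. This dynamics preserves matrix inequalities, so the one-step estimate can be iterated, and Vitali's theorem concludes. The argument works under a weaker hypothesis than the original one. It also covers arbitrary initial states, moderate deviations and Markovian coins.
\end{abstract}

\section{Introduction}

A quantum walk on $\Z^d$ alternates two unitary operations: a coin matrix acts on the internal state of a particle, and the particle then jumps by a vector determined by that state. With a fixed coin, the wave function typically spreads at linear speed. When the coins are i.i.d.\ in time and the position distribution is averaged over them, the spreading becomes diffusive.

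The main theorem of Joye \cite[Section 3.2]{J} makes this precise. Let $X_n$ follow the averaged distribution at time $n$, let $\Phi_n$ be its characteristic function, and let $\rb$ be the arithmetic mean of the possible jumps. Under a spectral assumption, there are matrices $\D(v)\geq0$, indexed by the torus $\T^d$, such that
\[
e^{-i[tn]\rb y/\sqrt n}\,\Phi_{[tn]}(y/\sqrt n)\longrightarrow
\int_{\T^d}e^{-\frac t2\bra y|\D(v)y\ket}\frac{dv}{(2\pi)^d}.
\]
The convergence is locally uniform in $t>0$ and in \emph{complex} $y$, so that all moments converge too.

We deduce the whole theorem from one estimate for small \emph{real} $\theta$, uniform in $n$:
\begin{equation}\label{key}
\E\, e^{\theta(X_n-n\rb)}
=e^{O(|\theta|+n|\theta|^3)}\int_{\T^d}e^{\frac n2\bra\theta|\D(v)\theta\ket}\frac{dv}{(2\pi)^d}.
\end{equation}
In Section \ref{setup} we put the square root of the weight $e^{\theta(x-n\rb)}$ on the wave function. The left side of (\ref{key}) is then expressed through $L^n(\I)$, where $L$ is an order preserving map on Hermitian matrices. In Section \ref{random} we write down a matrix $H=\I+O(|\theta|)$ with
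\[
e^{q-c|\theta|^3}H\leq L(H)\leq e^{q+c|\theta|^3}H,\qquad q=\tfrac12\bra\theta|\D(v)\theta\ket .
\]
Iteration gives (\ref{key}), and Joye's result follows as Theorem \ref{main}. The complete proof consists of Lemmas \ref{fourier} and \ref{poisson}, formula (\ref{rep}), Proposition \ref{order} and an application of Vitali's theorem. Remark \ref{compare} compares $\D(v)$ with the formula in \cite{J}, which needs a small correction when $\rb\neq0$. The last two sections show that the related results of \cite{J} come from the same estimate: Section \ref{moder} treats moderate deviations, and Section \ref{general} treats invariant subspaces and Markovian coins.

\medskip

We turn to earlier work. The proof in \cite{J}, the parallel work of Ahlbrecht, Vogts, Werner and Werner \cite{AVWW} and the extension by Hamza and Joye \cite{HJ} use the spectral method which goes back to Nagaev \cite{N}. To obtain the theorem in that way, one isolates an eigenvalue of a non-normal matrix, shows that it and its projector are analytic, expands it to second order, and bounds the powers of the remaining block, all uniformly in $v$. None of these steps occurs below. In particular, we can drop the assumption that $1$ is the only eigenvalue on the unit circle.

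The closest arguments that we know concern other models. For open quantum random walks, Attal, Guillotin-Plantard and Sabot \cite{AGS} combine a Poisson equation, like that of Lemma \ref{poisson}, with a martingale central limit theorem and an ergodic theorem for quantum trajectories. Carbone and Pautrat \cite{CP} express the Laplace transform through a deformed positive map, as we do, and then study its Perron--Frobenius eigenvalue. Gu\c t\u a \cite[Theorem 2]{G}, following Davies, finds the limit of high powers of a perturbed mixing channel from a second order expansion. His theorem requires the perturbed maps to be contractions, which here would confine $y$ to $\R^d$ and leave out the moments.

Our ingredients are classical. The matrix $H$ is a perturbed test function, used with a comparison principle as in homogenization \cite{E}. Bounding a positive map by testing it on one positive vector is the Collatz--Wielandt idea \cite{W}. Normal families are used to prove central limit theorems in \cite{B}. Our contribution is to combine them so that one inequality gives both the limit and the bound needed for complex $y$.

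\section{General Setup}\label{setup}

Let $\{|\tau\ket\}$, $\tau\in I_\pm=\{\pm1,\dots,\pm d\}$, be the canonical basis of $\C^{2d}$, and let $P_\tau=|\tau\ket\bra\tau|$. Fix a jump function $r:I_\pm\to\Z^d$. Given unitary coin matrices $C_1,C_2,\dots$ on $\C^{2d}$, a unit vector $\psi_0\in\C^{2d}\otimes l^2(\Z^d)$ evolves unitarily by
\begin{equation}\label{walk}
\psi_n(x)=\sum_{\tau\in I_\pm}P_\tau C_n\,\psi_{n-1}(x-r(\tau)).
\end{equation}
Unless stated otherwise, $\psi_0=\varphi_0\otimes|0\ket$ with $\|\varphi_0\|=1$, so all sums over the lattice are finite.

We write $\T^d=(\R/2\pi\Z)^d$ and $d\tilde v=dv/(2\pi)^d$. The expressions $yx=\sum_jy_jx_j$ and $\bra y|\D y\ket=\sum_{j,k}\D_{jk}y_jy_k$ involve no conjugation, even for $y\in\C^d$. Matrices carry the operator norm, $\tr=\frac1{2d}\Tr$ is the normalized trace, and $B\leq B'$ means that $B'-B$ is positive semidefinite. For $\theta\in\R^d$, set
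\[
\rb=\frac1{2d}\sum_\tau r(\tau),\qquad
d(v)=\sum_\tau e^{ivr(\tau)}P_\tau,\qquad
A=\sum_\tau\theta\big(r(\tau)-\rb\big)P_\tau .
\]
The matrix $A$ is Hermitian and linear in $\theta$, and $\tr A=0$.

\begin{lem}\label{fourier}
Let $\psi_0$ have finite support and let $f_n(v)=\sum_xe^{\theta(x-n\rb)/2}e^{-ivx}\psi_n(x)$. Then
\[
f_n(v)=e^{A/2}d(-v)C_n\,f_{n-1}(v),\qquad
\sum_xe^{\theta(x-n\rb)}\|\psi_n(x)\|^2=\int_{\T^d}\|f_n(v)\|^2\dv .
\]
\end{lem}

\begin{proof}
For the first identity, insert (\ref{walk}) and replace $x$ by $x+r(\tau)$ in the term indexed by $\tau$. The second is Parseval's identity.
\end{proof}

\section{Random framework}\label{random}

\subsection{Averaged dynamics}

Let the $C_n$ be independent copies of a random unitary matrix $C$. Let $X_n$ have the law $w_x(n)=\E\|\psi_n(x)\|^2$, and define the entire functions
\[
\Phi_n(y)=\sum_xw_x(n)e^{iyx},\qquad G_n(z)=\sum_xw_x(n)e^{z(x-n\rb)} .
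\]
They satisfy
\begin{equation}\label{dom}
G_n(iy)=e^{-in\rb y}\Phi_n(y),\qquad |G_n(z)|\leq G_n(\operatorname{Re}z).
\end{equation}
For $v\in\T^d$ and $\theta\in\R^d$, consider the linear maps on $2d\times2d$ matrices
\[
T_v(B)=\E\big(C^*d(v)\,B\,d(-v)C\big),\qquad
L_{v,\theta}(B)=T_v\big(e^{A/2}Be^{A/2}\big).
\]
Both are averages of maps $B\mapsto K^*BK$, so they preserve Hermitian matrices and their order. Moreover, $T_v$ fixes $\I$ and preserves the trace.

Since $C_n$ is independent of $f_{n-1}$, Lemma \ref{fourier} gives $\E\bra f_n|Bf_n\ket=\E\bra f_{n-1}|L_{v,\theta}(B)f_{n-1}\ket$ for every fixed matrix $B$. Hence
\begin{equation}\label{rep}
G_n(\theta)=\int_{\T^d}\bra f_0(v)|L_{v,\theta}^n(\I)f_0(v)\ket\dv ,
\end{equation}
where $f_0(v)=\varphi_0$ for a walk started at the origin.

\medskip
\noindent{\bf Assumption S$_0$:} For every $v\in\T^d$, the only Hermitian matrices fixed by $T_v$ are the real multiples of $\I$.

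\begin{rem}\label{S}
Assumption S of \cite{J} requires, for all $v$, that $1$ be a simple eigenvalue of
\[
\cM(-v,v)=\big(d(-v)\otimes d(v)\big)\,\E(C\otimes\overline C)
\]
and that no other eigenvalue have modulus one. Identify $|\tau\otimes\tau'\ket$ with $|\tau\ket\bra\tau'|$. Then $\cM(-v,v)$ becomes $\rho\mapsto\E(d(-v)C\rho\,C^*d(v))$, which is the Hilbert--Schmidt adjoint of $T_v$. So the first half of S already implies S$_0$.
\end{rem}

\subsection{Order properties}

We assume S$_0$. All constants, including those in $O(\cdot)$, are independent of $v$ and $n$.

\begin{lem}\label{poisson}
For each $v$ and each Hermitian $B$, there is a unique traceless Hermitian $B^\sharp$ such that
\begin{equation}\label{pois}
T_v(B+B^\sharp)=B^\sharp+(\tr B)\,\I .
\end{equation}
It is linear in $B$ and real analytic in $v$, and $B^\sharp=O(\|B\|)$.
\end{lem}

\begin{proof}
The equation reads $(1-T_v)B^\sharp=T_v(B)-(\tr B)\I$, and its right side is traceless. The map $1-T_v$ sends the finite dimensional space of traceless Hermitian matrices into itself. It is injective there by S$_0$, hence invertible. By Cramer's rule the inverse is real analytic in $v$, hence bounded on $\T^d$.
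\end{proof}

As $A$ and $A^\sharp$ are linear in $\theta$, we can define a real symmetric \emph{diffusion matrix} $\D(v)$, real analytic in $v$, by
\begin{equation}\label{defD}
\bra\theta|\D(v)\theta\ket=\tr\big(A^2+AA^\sharp+A^\sharp A\big).
\end{equation}

\begin{prop}\label{order}
There are $c,\theta_0>0$ such that, for all $v\in\T^d$, $|\theta|\leq\theta_0$ and $n\geq0$,
\[
e^{nq-\varepsilon}\,\I\leq L_{v,\theta}^n(\I)\leq e^{nq+\varepsilon}\,\I,
\]
where $q=\frac12\bra\theta|\D(v)\theta\ket$ and $\varepsilon=2c|\theta|+cn|\theta|^3$.
\end{prop}

\begin{proof}
Write $L=L_{v,\theta}$ and set
\[
Q=\tfrac12\big(A^2+AA^\sharp+A^\sharp A\big),\qquad H=\I+A^\sharp+Q^\sharp .
\]
The matrices $A,A^\sharp$ are $O(|\theta|)$ and $Q,Q^\sharp$ are $O(|\theta|^2)$. Expanding the exponentials for $|\theta|\leq1$,
\[
e^{A/2}He^{A/2}=\I+(A+A^\sharp)+(Q+Q^\sharp)+O(|\theta|^3).
\]
Apply $T_v$ and use (\ref{pois}) on each bracket. Since $\tr A=0$ and $\tr Q=q=O(|\theta|^2)$,
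\[
L(H)=H+q\I+O(|\theta|^3)=e^q\big(H+O(|\theta|^3)\big).
\]
Now $H=\I+O(|\theta|)$, so $H\geq\frac12\I$ for small $\theta$. Any Hermitian error term $R$ then satisfies $\pm R\leq\|R\|\I\leq2\|R\|H$. For suitable $c$ and $\theta_0$, and $|\theta|\leq\theta_0$, we therefore have
\[
e^{-c|\theta|}\I\leq H\leq e^{c|\theta|}\I,\qquad
e^{q-c|\theta|^3}H\leq L(H)\leq e^{q+c|\theta|^3}H .
\]
As $L$ is linear and preserves order,
\[
L^n(\I)\leq e^{c|\theta|}L^n(H)\leq e^{c|\theta|+n(q+c|\theta|^3)}H\leq e^{nq+\varepsilon}\,\I .
\]
Reversing the inequalities and the sign of $c$ gives the lower bound.
\end{proof}

Inserting these bounds in (\ref{rep}) proves (\ref{key}) for $|\theta|\leq\theta_0$.

To reach complex arguments we use Vitali's theorem in the following form. \emph{If a sequence of entire functions on $\C^d$ is uniformly bounded on each compact set and tends to $0$ pointwise on $\R^d$, then it tends to $0$ uniformly on compact sets, with all derivatives.} Indeed, by Montel's theorem every subsequence has a locally uniformly convergent subsequence. The limit is entire and vanishes on $\R^d$, so it is zero. Cauchy's formula takes care of the derivatives.

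\begin{thm}\label{main}
Assume {\rm S$_0$}, which holds in particular under Assumption {\rm S} of \cite{J}. Uniformly for $y$ in compact subsets of $\C^d$ and $t$ in compact subsets of $[0,\infty)$,
\begin{align}
\lim_{n\to\infty}\Phi_{[tn]}(y/n)&=e^{ity\rb},\label{ball}\\
\lim_{n\to\infty}e^{-i[tn]\rb y/\sqrt n}\,\Phi_{[tn]}(y/\sqrt n)
&=\int_{\T^d}e^{-\frac t2\bra y|\D(v)y\ket}\dv ,\label{diff}
\end{align}
and the right sides are entire in $(t,y)\in\C\times\C^d$. All derivatives in $y$ converge as well. In particular,
\begin{equation}\label{mom}
\lim_{n\to\infty}\frac{\E X_n}n=\rb,\qquad
\lim_{n\to\infty}\frac{\E\big((X_n-n\rb)_j(X_n-n\rb)_k\big)}n=\int_{\T^d}\D_{jk}(v)\dv .
\end{equation}
\end{thm}

\begin{proof}
The function $g(t,z)=\int_{\T^d}e^{\frac t2\bra z|\D(v)z\ket}\dv$ is entire because $\D$ is bounded. Take any bounded sequence $t_n\geq0$ and put
\[
h_n(z)=G_{[t_nn]}(z/\sqrt n)-g(t_n,z).
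\]
For $\theta$ in a compact subset of $\R^d$ and $n$ large, (\ref{key}) reads
\[
G_{[t_nn]}(\theta/\sqrt n)=e^{O(1/\sqrt n)}\,g\big([t_nn]/n,\theta\big).
\]
Thus $h_n\to0$ on $\R^d$. By the inequality in (\ref{dom}), the same formula bounds the $h_n$ uniformly on each compact subset of $\C^d$. Vitali's theorem gives $h_n\to0$ locally uniformly, with all derivatives. Since $(t_n)$ was arbitrary,
\[
G_{[tn]}(z/\sqrt n)\longrightarrow g(t,z)
\]
uniformly for bounded $t\geq0$ and bounded $z$, with all derivatives in $z$.

The choice $z=iy$ gives (\ref{diff}). The choice $z=iy/\sqrt n$ gives $G_{[tn]}(iy/n)\to g(t,0)=1$, which is (\ref{ball}). The first and second derivatives at $z=0$, with $t=1$, give (\ref{mom}). The higher ones give the limits of all other moments of $(X_n-n\rb)/\sqrt n$.
\end{proof}

\begin{rem}\label{compare}
Let $F=A+A^\sharp$. By (\ref{pois}), $T_vF=A^\sharp$, so $F$ is the traceless solution of $(1-T_v)F=A$, and
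\[
\bra\theta|\D(v)\theta\ket=\tr(F^2)-\tr\big((T_vF)^2\big)=2\tr(AF)-\tr(A^2).
\]
The middle expression shows that $\D(v)\geq0$, because $T_v$ is an average of Hilbert--Schmidt isometries.

In \cite{J} the diffusion matrix is written with the reduced resolvent $S_v(1)$ of $\cM(-v,v)$ at $1$. The adjoint of $S_v(1)$ vanishes on $\I$ and equals $-(1-T_v)^{-1}$ on traceless matrices. The last expression above therefore equals
\begin{equation}\label{joye}
(\theta\rb)^2-\frac1{2d}\sum_\tau(\theta r(\tau))^2
-\frac1d\sum_{\tau,\tau'}(\theta r(\tau))(\theta r(\tau'))\,
\bra\tau\otimes\tau|S_v(1)\,\tau'\otimes\tau'\ket .
\end{equation}
The arXiv version of \cite{J} defines $\D(v)$ by the expansion of the uncentered eigenvalue, which gives (\ref{joye}) with first term $2(\theta\rb)^2$. The two definitions agree when $\rb=0$. Otherwise the centering contributes at second order, and the theorem must be read with (\ref{joye}). For instance, if $r$ is constant then $X_n=n\rb$ and (\ref{joye}) vanishes, as it must, whereas the uncorrected expression equals $(\theta\rb)^2$.
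\end{rem}

The result extends to an initial density matrix $\rho_0=\sum_jp_j|\psi^j\ket\bra\psi^j|$, with unit vectors $\psi^j$ and probability weights $p_j$. Put $\hat\psi(v)=\sum_xe^{-ivx}\psi(x)$ and $m(v)=\sum_jp_j\|\hat\psi^j(v)\|^2$. This is the weight denoted $\Tr R_0(-v,v)$ in \cite{J}.

\begin{cor}
Assume {\rm S$_0$}. For every initial density matrix, $y\in\R^d$ and $t\geq0$, the limits (\ref{ball}) and (\ref{diff}) hold with $m(v)\dv$ in place of $d\tilde v$.
\end{cor}

\begin{proof}
If $\psi_0$ has finite support, then $f_0(v)=\hat\psi_0(v)+O(|\theta|)$ in (\ref{rep}). By Proposition \ref{order}, the preceding proof applies with the weight $\|\hat\psi_0(v)\|^2$ inserted in $g$. For real $y$, both sides of each limit are quadratic forms in $\psi_0$ of norm at most one, since $\D(v)\geq0$. The limits thus extend to all unit vectors by density, and to $\rho_0$ by dominated convergence in $j$.
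\end{proof}

\subsection{Example}

Assumption S$_0$ is strictly weaker than S. Take $d=2$ and $r(\pm j)=\pm e_j$, and split $\C^4$ into the blocks $\{\pm1\}$ and $\{\pm2\}$. With $V,V'$ independent and Haar distributed on $U(2)$, let
\[
C=\begin{pmatrix}0&V\\V'&0\end{pmatrix},\qquad\text{so that}\qquad
T_v\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}
=\frac12\begin{pmatrix}(\Tr B_{22})\I&0\\0&(\Tr B_{11})\I\end{pmatrix}.
\]
Only scalar matrices are fixed, so S$_0$ holds. But $\operatorname{diag}(\I,-\I)$ has eigenvalue $-1$, so S fails. Here $T_v(A)=0$, hence $A^\sharp=0$ and $\D(v)=\frac12\I$. This agrees with the exact value $G_{2n}(\theta)=(\cosh\theta_1\cosh\theta_2)^n$ given by (\ref{rep}).

\section{Moderate Deviations}\label{moder}

Estimate (\ref{key}) is also effective beyond the diffusive scale. Let $a_n\to\infty$ with $a_n/n\to0$, and put $Y_n=(X_n-n\rb)/\sqrt{na_n}$.

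\begin{prop}
Assume {\rm S$_0$}. For every $y\in\R^d$,
\[
\lim_{n\to\infty}\frac1{a_n}\ln\E\,e^{a_nyY_n}=\Lambda(y):=\frac12\max_{v\in\T^d}\bra y|\D(v)y\ket .
\]
\end{prop}

\begin{proof}
Take $\theta=\sqrt{a_n/n}\,y$. Then $|\theta|+n|\theta|^3=o(a_n)$. By (\ref{key}), the quantity under the limit differs by $o(1)$ from the logarithm of the $L^{a_n}(d\tilde v)$ norm of the continuous function $e^{\frac12\bra y|\D(v)y\ket}$. This norm tends to the maximum of the function.
\end{proof}

In \cite{J} this limit is obtained by Laplace's method, under a non-degeneracy hypothesis on the maxima, and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} is then applied. That theorem says that if the limit $\Lambda$ is finite and differentiable on $\R^d$, then $Y_n$ satisfies a large deviation principle with speed $a_n$ and good rate function $\Lambda^*(x)=\sup_y(yx-\Lambda(y))$. The moderate deviation principle for $X_n$ therefore holds under S$_0$ whenever $\Lambda$ is differentiable. This is automatic if $d=1$ or if $\D(v)$ is constant.

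\section{Generalization}\label{general}

Joye also states his theorem under two variants of Assumption S. The proof above covers both.

\subsection{Invariant subspaces}\label{sub}

Let $\cI$ be the smallest complex space of matrices which contains $\I$ and is invariant under all the maps
\[
B\mapsto\E\big(C^*d(y)\,B\,d(y')C\big),\qquad y,y'\in\R^d .
\]
Assumption S$'$ of \cite{J} is Assumption S for the compression of $\cM(-v,v)$ to $\cI$. This compression is the adjoint of $T_v|_{\cI}$. So S$'$ implies that $T_v$ fixes only scalar matrices in $\cI$, and we assume no more than that.

By analytic continuation, $\cI$ is invariant under the above maps for complex $y,y'$. Since $e^{A/2}=e^{-\theta\rb/2}d(-i\theta/2)$, it is invariant under every $L_{v,\theta}$. Inverting $1-T_v$ on the traceless Hermitian elements of $\cI$ proves Lemma \ref{poisson}, with $B^\sharp$ sought in $\cI$, for all Hermitian $B$ such that $T_v(B)\in\cI$. We used the lemma only for $A$ and $Q$, and both qualify:
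\[
T_v(A)=\partial_sL_{v,s\theta}(\I)\big|_{s=0}\in\cI,\qquad
T_v(Q)=\Big(\tfrac12\partial_s^2L_{v,s\theta}(\I)+\partial_sL_{v,s\theta}(A^\sharp)\Big)\Big|_{s=0}\in\cI .
\]
The proofs of Proposition \ref{order} and of its consequences are unchanged.

\subsection{Markovian coins}

Let $C_n=C^{(\omega_n)}$, where $C^{(1)},\dots,C^{(N)}$ are fixed unitary matrices and $(\omega_n)_{n\geq1}$ is an irreducible Markov chain on $\{1,\dots,N\}$. Denote its transition matrix by $P$, its initial law by $p_0$ and its stationary law by $\pi$. Replace matrices by $N$-tuples $B=(B_j)$ of matrices, with componentwise product and order, and regard $\I$ and $A$ as constant tuples. Define
\[
(T_vB)_j=\sum_kP(j,k)\,C^{(j)*}d(v)\,B_k\,d(-v)C^{(j)},\qquad
\tr B=\sum_j\pi_j\tr B_j ,
\]
and $L_{v,\theta}(B)=T_v(e^{A/2}Be^{A/2})$ as before. The Markov property gives
\[
\E\bra f_n|B_{\omega_{n+1}}f_n\ket=\E\bra f_{n-1}|(L_{v,\theta}B)_{\omega_n}f_{n-1}\ket ,
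\]
so (\ref{rep}) holds with $\sum_jp_0(j)(L^n_{v,\theta}(\I))_j$ in place of $L^n_{v,\theta}(\I)$.

The map $T_v$ still preserves order, $\I$ and $\tr$, and by convexity it does not increase $\tr(B^2)$ for Hermitian $B$. It is the adjoint of the matrix $\mathbb M(-v,v)$ of \cite[Section 7]{J}. Assumption S$''$ of that section therefore implies that $T_v$ fixes only multiples of $\I$ in the analogue of $\cI$. These are the properties used in Sections \ref{random}, \ref{moder} and \ref{sub}. Theorem \ref{main}, its corollary and the results of Section \ref{moder} thus hold for Markovian coins under S$''$, with $\D(v)$ again given by (\ref{defD}).

\end{document}
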